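\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\pd{\partial}
\def\re{\mathbb{R}}
\def\T{\mathbb{T}}
\def\tF{\tilde F}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A short proof of regularity for convex solutions]
{A short proof of regularity for convex viscosity solutions of Lagrangian mean curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by smooth approximation and the weak Harnack inequality, of Bhattacharya and Shankar's theorem that convex viscosity solutions of the Lagrangian mean curvature equation with $C^{2,\alpha}$ phase are $C^{4,\alpha}$. The proof uses no geometric measure theory and no constant rank theorem, and it also applies to $C^{1,1}$ phases.
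\end{abstract}

\maketitle

\section{Introduction}
We study the interior regularity of convex viscosity solutions of
\begin{equation}\label{slag}
F(D^2u)=\sum_{i=1}^n\arctan\lambda_i=\psi(x),
\end{equation}
where $\lambda_1,\dots,\lambda_n$ denote the eigenvalues of $D^2u$. This is the Lagrangian mean curvature equation. By Harvey-Lawson \cite{HL}, the graph $(x,Du(x))\subset\mathbb C^n$, with metric $g=I+(D^2u)^2$, has mean curvature $J\nabla_g\psi$, where $J$ is multiplication by $\sqrt{-1}$. A constant phase $\psi$ gives the special Lagrangian equation, whose smooth solutions have volume minimizing gradient graphs.

\smallskip
We prove the two theorems below. Throughout, $B_r=B_r(0)\subset\re^n$, and membership in a H\"older space on an open set is meant locally.

\begin{theorem}\label{thm}
Suppose that $\psi\in C^{1,1}(B_1)$, and that $u$ is convex and solves \eqref{slag} on $B_1$ in the viscosity sense. Then $u\in C^{3,\gamma}(B_1)$ for all $\gamma\in(0,1)$. If $\psi\in C^{2,\alpha}(B_1)$ for some $\alpha\in(0,1)$, then $u\in C^{4,\alpha}(B_1)$.
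\end{theorem}

\begin{theorem}\label{thm:est}
For $u$ and $\psi\in C^{1,1}(B_1)$ as in Theorem \ref{thm},
\begin{equation}\label{hess_est}
|D^2u(0)|\le C\big(n,\osc_{B_{1/2}}u,\|\psi\|_{C^{1,1}(B_{1/2})}\big).
\end{equation}
\end{theorem}

For $C^{2,\alpha}$ phases, with the $C^{2,\alpha}$ norm in \eqref{hess_est}, these are Theorems 1.1 and 1.2 of Bhattacharya-Shankar \cite{BS1}. The purpose of this paper is to give a simpler proof.

\smallskip
For smooth convex solutions, Hessian estimates were found by Chen-Warren-Yuan \cite{CWY} for constant phases, by Warren \cite{W} for $C^{1,1}$ phases, and by Zhou \cite{Z} for Lipschitz phases. Singularities can occur if the solution is only semiconvex \cite{NV,WY}, or if the phase is only H\"older continuous \cite{B}. The a priori estimates do not directly yield Theorem \ref{thm}, because solving the equation with smoothed boundary data need not produce a convex function.

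\smallskip
The proof in \cite{BS1} therefore follows the constant phase argument of Chen-Shankar-Yuan \cite{CSY}, which works with the nonsmooth solution and has three stages. First, the subdifferential of $u$ is rotated, and the new potential is shown to be a viscosity solution. Second, that potential is shown to be regular, using the monotonicity formula, the flatness of certain minimal cones, and VMO estimates. Third, a strong maximum principle for its largest Hessian eigenvalues allows the rotation to be undone. In \cite{BS2}, which covers $C^2$ phases $\psi(x,u,Du)$ that are convex in $Du$, the third stage was simplified by means of a constant rank theorem. The recent works \cite{MS,F} on semiconvex solutions also proceed by rotating the nonsmooth solution.

\smallskip
Our proof needs none of these stages. We approximate $u$ by classical solutions and allow them to be nonconvex. They solve equations for the concave operator $\tF$ obtained by replacing $\arctan\lambda$ with $\lambda$ when $\lambda<0$. This operator appears in the introduction of \cite{BS1}, where it is set aside because no estimates were known for it. We observe that, for a large constant $K$ and a solution $v$ of the modified equation,
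\[
\frac1{\Delta v+nK}
\]
is a supersolution of the linearized equation, up to lower order terms. This takes one application of the Cauchy-Schwarz inequality. In the coordinates $x+Dv/K$, the linearized equation is uniformly elliptic. The weak Harnack inequality then bounds $\Delta v$ in terms of its average, which the divergence theorem controls. To construct $v$, we solve a penalized equation on a torus, so no boundary estimates are needed.

\smallskip
Several ingredients have precedents. Jacobi inequalities for the trace of the Hessian were proved for the $\sigma_2$ equation by Qiu \cite{Q} and by Shankar-Yuan \cite{SY2}, who also used a superharmonic negative power of the shifted trace. The closest result to our Proposition \ref{prop:jac} is Zhou's trace Jacobi inequality for smooth convex solutions of \eqref{slag}, and identity \eqref{id} is used in \cite{Z} when all eigenvalues are small. The coordinates are those of the Legendre-Lewy transform \cite{Y,CY,SY1}. The use of the weak Harnack inequality in such coordinates to bound a Hessian follows Mooney-Shankar \cite{MS}; see also \cite{D,SW}, and see \cite{S} for another route from semiconvexity and a Jacobi inequality to a Hessian bound. Penalization by a large zeroth order term is a familiar device; compare Berman \cite{Be} on closed K\"ahler manifolds. What is new here is the estimate for $\tF$, with negative eigenvalues allowed, and its combination with the approximation.

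\smallskip
Section \ref{sec:op} collects the properties of $\tF$ and the textbook results that we use. The Hessian estimate for $\tF$ is in section \ref{sec:est}, and the approximation is in section \ref{sec:app}. Theorems \ref{thm} and \ref{thm:est} are deduced in sections \ref{sec:reg} and \ref{sec:hess}.

\section{The modified operator}\label{sec:op}
For a symmetric matrix $M$, let
\[
\tF(M)=\sum_{i=1}^nf(\lambda_i(M)),\qquad
f(t)=\begin{cases}\arctan t,&t\ge0,\\ t,&t<0.\end{cases}
\]
The function $f$ is increasing, concave, and $C^{2,1}$. A symmetric $C^{2,\gamma}$ function of the eigenvalues is a $C^{2,\gamma}$ function of the matrix \cite{Ba}, so $\tF\in C^{2,\gamma}$ for all $\gamma\in(0,1)$. At a diagonal matrix $M$, the standard formulas for its derivatives (see \cite{LS}) read
\begin{equation}\label{der}
D\tF(M)=\operatorname{diag}(q_1,\dots,q_n),\qquad
D^2\tF(M)[X,X]=-\sum_{i,j}c_{ij}X_{ij}^2,
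\end{equation}
where
\[
q_i=f'(\lambda_i)\in(0,1],\qquad
c_{ij}=\frac{q_j-q_i}{\lambda_i-\lambda_j}\ge0,
\]
and $c_{ij}=-f''(\lambda_i)$ if $\lambda_i=\lambda_j$. In particular, $\tF$ is elliptic and concave on the space of all symmetric matrices. We record two further properties.

\smallskip
First, \emph{a convex viscosity solution $u$ of \eqref{slag} is a viscosity solution of $\tF(D^2u)=\psi$.} Indeed, if $\varphi\in C^2$ touches $u$ from below, then $\tF(D^2\varphi)\le F(D^2\varphi)\le\psi$ at the contact point, since $f\le\arctan$. If $\varphi$ touches $u$ from above, then $D^2\varphi\ge0$ there by convexity, so $\tF(D^2\varphi)=F(D^2\varphi)\ge\psi$.

\smallskip
Second, a lower bound for $\tF$ forces semiconvexity. If $v\in C^2(B_2)$ and $\tF(D^2v)\ge-A$ with $A\ge0$, then for $S=A+n\pi/2$,
\begin{equation}\label{semi}
D^2v\ge-SI\ \text{ on }B_2,\qquad
|Dv|\le\osc_{B_2}v+S/2\ \text{ on }\overline{B}_1.
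\end{equation}
The first bound holds because $f<\pi/2$ and $f(t)=t$ for $t<0$. It gives $v(x+z)\ge v(x)+Dv(x)\cdot z-S/2$ for $|x|\le1$ and $|z|<1$, which implies the second.

\smallskip
Besides linear Schauder theory, we use three results from \cite{GT}.

\smallskip
\noindent\textbf{Weak Harnack inequality} \cite[Theorem 9.22]{GT}. Let $w>0$ be $C^2$ near $\overline{B}_{1/2}$ and satisfy $a^{ij}w_{ij}+d\cdot Dw\le\Lambda w$, where $\Lambda^{-1}I\le(a^{ij})\le\Lambda I$ and $|d|\le\Lambda$. Then there are $p,C>0$, depending only on $n$ and $\Lambda$, such that
\[
\Big(\int_{B_{1/4}}w^p\Big)^{1/p}\le C\inf_{B_{1/4}}w.
\]

\noindent\textbf{Evans-Krylov estimate} \cite[Theorem 17.14]{GT}. Let $G\in C^2$ be concave with $DG>0$. If $v\in C^4(B_r)$ solves $G(D^2v)=\theta(x)$ and $\|v\|_{C^2(B_r)}+\|\theta\|_{C^2(B_r)}\le A$, then $\|v\|_{C^{2,\gamma}(B_{r/2})}\le C$, where $\gamma\in(0,1)$ and $C$ depend only on $n,G,r,A$.

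\smallskip
\noindent\textbf{Higher regularity} \cite[Lemma 17.16]{GT}. If $v\in C^2$ solves $G(D^2v,v,x)=0$, where $G\in C^{k,\gamma}$, $k\ge1$, $\gamma\in(0,1)$, and $(\pd G/\pd v_{ij})>0$, then $v\in C^{k+2,\gamma}$.

\section{Hessian estimate for the modified equation}\label{sec:est}
Let $v\in C^4$ solve $\tF(D^2v)=\theta(x)$. Write $(\tF^{ij})=D\tF(D^2v)$ and $L=\tF^{ij}\pd_{ij}$. We sum over repeated indices when one is upper and one is lower. Differentiating the equation and using \eqref{der}, at a point where $D^2v$ is diagonal we have
\begin{equation}\label{diff}
Lv_j=\sum_iq_iv_{iij}=\theta_j,\qquad
L\Delta v=\Delta\theta+\sum_{i,j,k}c_{ij}v_{ijk}^2\ge\Delta\theta.
\end{equation}

\begin{proposition}[Jacobi inequality]\label{prop:jac}
Suppose that $D^2v>-KI$ for a constant $K>0$, and put $b=\Delta v+nK$. Then $w=1/b$ satisfies
\begin{equation}\label{jac}
Lw+4w\,\tF^{ij}\theta_iw_j\le-w^2\Delta\theta.
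\end{equation}
\end{proposition}

\begin{proof}
Fix a point, and rotate the axes so that $D^2v$ is diagonal there. We first check that for all $i,j$,
\begin{equation}\label{coef}
(2-\delta_{ij})\,c_{ij}\ge\frac{2q_j(1-q_i)}{K+\lambda_i}.
\end{equation}
If $\lambda_i\le0$, the right side is zero. If $\lambda_i>0>\lambda_j$, then $q_j=1$ and the left side equals $2(1-q_i)/(\lambda_i-\lambda_j)$, where $-\lambda_j<K$. If $\lambda_i>0$ and $\lambda_j\ge0$, then $c_{ij}=(\lambda_i+\lambda_j)q_iq_j$, so the left side is at least $2\lambda_iq_iq_j=2q_j(1-q_i)/\lambda_i$. This proves \eqref{coef}.

By the first equation in \eqref{diff},
\begin{equation}\label{id}
b_j-\theta_j=\sum_i(1-q_i)v_{iij}.
\end{equation}
In the second equation, we keep only the terms with $k\in\{i,j\}$. We then use \eqref{coef}, the bound $1-q_i\ge(1-q_i)^2$, and the Cauchy-Schwarz inequality with $\sum_i(K+\lambda_i)=b$:
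\begin{align*}
Lb-\Delta\theta&\ge\sum_{i,j}(2-\delta_{ij})\,c_{ij}v_{iij}^2\\
&\ge2\sum_jq_j\sum_i\frac{(1-q_i)^2v_{iij}^2}{K+\lambda_i}
\ge\frac2b\sum_jq_j(b_j-\theta_j)^2.
\end{align*}
Since $(b_j-\theta_j)^2\ge b_j^2-2\theta_jb_j$, it follows that
\[
Lw=-\frac{Lb}{b^2}+\frac2{b^3}\sum_jq_jb_j^2
\le-\frac{\Delta\theta}{b^2}+\frac4{b^3}\sum_jq_j\theta_jb_j.
\]
This is \eqref{jac}, because $w_j=-b_j/b^2$.
\end{proof}

The next estimate allows a zeroth order term, since the approximating equations will contain one.

\begin{proposition}[Hessian estimate]\label{prop:est}
Let $v\in C^4(B_2)$ solve $\tF(D^2v)=\tau v+h(x)$, where $\tau\in[0,1]$ is a constant and $\|v\|_{L^\infty(B_2)}+\|h\|_{C^2(B_2)}\le A$. Then $\|v\|_{C^2(B_{1/8})}\le C(n,A)$.
\end{proposition}

\begin{proof}
Put $\theta=\tau v+h$, so that $\theta\ge-A$. By \eqref{semi} and $0\le\tau\le1$, there is $K=K(n,A)\ge2$ such that on $\overline{B}_1$,
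\begin{equation}\label{K}
D^2v\ge-\frac K2I,\qquad|Dv|\le\frac K8,\qquad|D\theta|\le K,\qquad\Delta\theta\ge-K.
\end{equation}
Define $b$ and $w$ as in Proposition \ref{prop:jac}, and let
\[
\bar x(x)=x+\frac{Dv(x)}K,\qquad P=D\bar x=I+\frac{D^2v}K\ge\frac12I.
\]
As the gradient of a uniformly convex function, $\bar x$ is a $C^3$ diffeomorphism of $B_1$ onto an open set. It moves points by at most $1/8$. Hence $\bar x(B_{1/8})\subset B_{1/4}$, and the boundary of $\bar x(B_1)$, which lies in $\bar x(\pd B_1)$, does not meet $B_{7/8}$. Since $\bar x(0)\in B_{7/8}$, we get $\bar x(B_1)\supset B_{7/8}$.

Define $\bar w$ on $B_{7/8}$ by $\bar w(\bar x(x))=w(x)$. By \eqref{diff}, $L\bar x=D\theta/K$. Also $b\ge nK/2$, so $-w^2\Delta\theta\le Kw^2\le2w$. The chain rule therefore turns \eqref{jac} into
\[
a^{ij}\bar w_{ij}+d\cdot D\bar w\le2\bar w,\qquad
a=P\,D\tF\,P,\qquad d=\frac{D\theta}K+4wP\,D\tF\,D\theta,
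\]
where $\bar w$ is differentiated in $\bar x$ and $\theta$ in $x$. The eigenvalues of $wP$ are $(K+\lambda_i)/(Kb)\in(0,1/K]$, so $|d|\le5$. The eigenvalues of $a$ are
\[
\Big(1+\frac{\lambda_i}K\Big)^2\ \text{ if }-\frac K2\le\lambda_i<0,\qquad
\frac{(1+\lambda_i/K)^2}{1+\lambda_i^2}\ \text{ if }\lambda_i\ge0,
\]
and all of these lie in $[K^{-2},2]$. Thus the weak Harnack inequality applies to $\bar w$, with constants depending only on $n$ and $K$.

By the divergence theorem and \eqref{K}, the average of $b$ over $B_{1/8}$ is at most $2nK$. Using the weak Harnack inequality, $\det P\ge2^{-n}$, and Jensen's inequality in turn, we find for every $x_0\in B_{1/8}$ that
\[
C\,b(x_0)^{-p}\ge\int_{B_{1/4}}\bar w^p\,d\bar x
\ge2^{-n}\int_{B_{1/8}}b^{-p}\,dx\ge2^{-n}|B_{1/8}|\,(2nK)^{-p}.
\]
So $\Delta v\le C(n,A)$ on $B_{1/8}$. Together with \eqref{K}, this proves the estimate.
\end{proof}

\section{Approximation of the viscosity solution}\label{sec:app}
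We regard $B_4$ as a subset of the flat torus $\T=\re^n/(10\mathbb Z)^n$.

\begin{proposition}[Solvability]\label{prop:solve}
If $\beta,h\in C^\infty(\T)$ and $\beta>0$, then $\tF(D^2v)=\beta v+h$ has a solution $v\in C^4(\T)$.
\end{proposition}

\begin{proof}
Let $E$ be the set of $t\in[0,1]$ for which $\tF(D^2v)=\beta v+th$ has a solution in $C^2(\T)$. Such solutions are $C^4$ by higher regularity. Taking $v=0$ shows that $0\in E$. Since $\beta>0$, the linearization $L-\beta:C^{2,1/2}(\T)\to C^{0,1/2}(\T)$ is invertible, so $E$ is open by the implicit function theorem.

To see that $E$ is closed, we bound $v$ independently of $t$, with constants that may depend on $\beta$ and $h$. Evaluating the equation at the maximum and the minimum of $v$ gives $|v|\le\max|h/\beta|$. Then \eqref{semi} gives $D^2v\ge-CI$ and $|Dv|\le C$ on $\T$. At a maximum point of $\Delta v$, \eqref{diff} yields
\[
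0\ge L\Delta v\ge\Delta(\beta v+th)\ge\beta\Delta v-C.
\]
Hence $v$, and with it $\beta v+th$, is bounded in $C^2(\T)$. The Evans-Krylov estimate bounds $v$ in $C^{2,\gamma}(\T)$, so $E$ is closed by the Arzel\`a-Ascoli theorem. Thus $1\in E$.
\end{proof}

We will take $\beta$ large near $\pd B_3$, to force $v$ to be close to $u$ there. We will take it small on $B_2$, so that the equation on that ball is almost unchanged.

\begin{proposition}[Approximation]\label{prop:app}
Suppose that $\psi\in C^{1,1}(B_4)$ and that $u$ is a convex viscosity solution of \eqref{slag} on $B_4$. For each $\e\in(0,1)$, there are $v\in C^4(B_2)$, $h\in C^2(B_2)$, and a constant $\tau\in(0,1)$ such that
\begin{gather*}
\tF(D^2v)=\tau v+h\quad\text{and}\quad|v-u|\le2\e\quad\text{on }B_2,\\
\|h\|_{C^2(B_2)}\le\|\psi\|_{C^{1,1}(B_3)}+\e.
\end{gather*}
\end{proposition}

\begin{proof}
We make the following choices in order.
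\begin{enumerate}
\item[(i)] Take $\phi\in C^\infty(\T)$ with $|\phi-u|\le\e$ on $\overline{B}_3$, and set $\tau=\e/(1+\|\phi\|_{C^2(\T)})$.
\item[(ii)] By mollifying $\psi$ and cutting off, take $\psi_\e\in C^\infty(\T)$ with $|\psi_\e-\psi|\le\e\tau$ on $\overline{B}_3$ and $\|\psi_\e\|_{C^2(B_2)}\le\|\psi\|_{C^{1,1}(B_3)}$.
\item[(iii)] Take a positive $\chi\in C^\infty(\T)$ which equals $\e$ on $\pd B_3$, and which on $\overline{B}_2$ equals a constant larger than $\tau^{-1}\max_\T|\tF(D^2\phi)-\psi_\e|$.
\item[(iv)] Take $\beta\in C^\infty(\T)$ with $\beta\ge\tau$ on $\T$ and $\beta=\tau$ on $\overline{B}_2$, such that for both signs
\begin{equation}\label{beta}
\beta\chi>|\tF(D^2\phi\pm D^2\chi)-\psi_\e|\quad\text{on }\T.
\end{equation}
\end{enumerate}
To justify (iv), note that by (iii) the constant $\tau$ satisfies \eqref{beta} on $\overline{B}_2$, hence on a neighborhood of $\overline{B}_2$. So $\beta=\tau+N\eta$ works, where $\eta\ge0$ is smooth with zero set $\overline{B}_2$ and $N$ is large.

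Proposition \ref{prop:solve} provides $v\in C^4(\T)$ with
\begin{equation}\label{pen}
\tF(D^2v)=\psi_\e+\beta(v-\phi).
\end{equation}
On $B_2$ this is the required equation, with $h=\psi_\e-\tau\phi$, and (i) and (ii) give the bound for $h$. It remains to compare $v$ with $u$.

At a positive maximum of $v-\phi-\chi$ on $\T$, we would have
\[
\tF(D^2\phi+D^2\chi)\ge\tF(D^2v)>\psi_\e+\beta\chi,
\]
contrary to \eqref{beta}. A negative minimum of $v-\phi+\chi$ is excluded in the same way. Thus $|v-\phi|\le\chi$, and so $|v-u|\le2\e$ on $\pd B_3$.

Suppose that the maximum of $v-u$ over $\overline{B}_3$ is attained at an interior point. Then $v$ minus a constant touches $u$ from below there, so $\tF(D^2v)\le\psi$ at that point, by section \ref{sec:op}. Now \eqref{pen} and (ii) give $\beta(v-\phi)\le\e\tau$, whence $v\le\phi+\e\le u+2\e$ at that point. Likewise, at an interior minimum we have $\tF(D^2v)\ge\psi$, whence $v\ge\phi-\e\ge u-2\e$. Therefore $|v-u|\le2\e$ on all of $\overline{B}_3$.
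\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:reg}
\begin{proof}
Let $\overline{B_{4r}(x_0)}\subset B_1$. The convex function
\begin{equation}\label{scale}
r^{-2}\big(u(x_0+rx)-u(x_0)\big)
\end{equation}
solves \eqref{slag} on $B_4$ with phase $\psi(x_0+rx)$. So we may assume that $u$ is a solution on $B_4$, and prove regularity near the origin.

Let $v_\e,h_\e,\tau_\e$ be given by Proposition \ref{prop:app}. Proposition \ref{prop:est} yields
\begin{equation}\label{unif}
\|v_\e\|_{C^2(B_{1/8})}\le C\big(n,\|u\|_{L^\infty(B_2)},\|\psi\|_{C^{1,1}(B_3)}\big),
\end{equation}
uniformly in $\e$. The right sides $\tau_\e v_\e+h_\e$ are then also bounded in $C^2(B_{1/8})$. By the Evans-Krylov estimate, the $v_\e$ are bounded in $C^{2,\gamma_0}(B_{1/16})$ for some $\gamma_0>0$. Since $v_\e\to u$ uniformly, we conclude that $u\in C^2(B_{1/16})$ and that $D^2v_\e\to D^2u$ there.

Thus $u$ is a classical solution of \eqref{slag} on $B_{1/16}$. The operator $F$ is smooth, with $DF(M)=(I+M^2)^{-1}>0$. Higher regularity with $k=1$ gives $u\in C^{3,\gamma}$ for every $\gamma\in(0,1)$. If $\psi\in C^{2,\alpha}$, the case $k=2$ gives $u\in C^{4,\alpha}$.
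\end{proof}

\section{Proof of Theorem \ref{thm:est}}\label{sec:hess}
\begin{proof}
Take $x_0=0$ and $r=1/8$ in \eqref{scale}. The rescaled function has the same Hessian at the origin as $u$, and it is bounded on $B_4$ by $64\osc_{B_{1/2}}u$. The $C^{1,1}(B_4)$ norm of its phase is at most $\|\psi\|_{C^{1,1}(B_{1/2})}$. Letting $\e\to0$ in \eqref{unif} gives \eqref{hess_est}.
\end{proof}

\begin{remark}
Second derivatives of the phase enter Proposition \ref{prop:est} only through the lower bound for $\Delta\theta$ in \eqref{K}. This bound is used pointwise, so the argument does not reach the Lipschitz phases for which \cite{Z} gives an a priori estimate.
\end{remark}

\end{document}
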